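# A Coupling Proof of the Non-Asymptotic Output Statistics of Random Binning

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of the one-shot Output Statistics of Random Binning (OSRB) theorem of Yassaee, Aref and Gohari, for any number of sources and any reference pmf, with no loss in the constants. The proof inserts one point into a bin and applies a union bound. The same union bound gives the one-shot Slepian-Wolf theorem.

## I. Introduction

The OSRB method [1] derives coding theorems from two properties of randomly binned sources. With few bins, the bin indices are nearly uniform and nearly independent of the side information. With many bins, the sources can be recovered, as in the Slepian-Wolf (S-W) theorem. Yassaee, Aref and Gohari [2] proved one-shot forms of both properties and built a finite blocklength framework on them. Our subject is the first one, the one-shot OSRB theorem [2, Theorem 1].

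The proof in [2] has four stages:

1. Split the source into a typical and an atypical part, and separate them by the triangle inequality.
2. Bound the total variation of the typical part by standard deviations.
3. Estimate the variances by sorting pairs of source tuples according to where they agree.
4. Remove the reference pmf by the Cauchy-Schwarz inequality.

The most economical version we know is due to Yang [3, Theorem 3.6 to Lemma 3.8]. It keeps the first three stages, with convexity in place of the triangle inequality, and takes the true marginal as the reference pmf. The distributed leftover hash lemma [4], [5] also rests on a second moment, followed by smoothing when atypical points are present. So do the sharp single-source bounds of [6]–[8]. The telescoping method of [9], [10] treats the subsets of sources separately and pays an error term for each. The fidelity method of [1], [11] avoids variances, but the return from fidelity to total variation costs a square root.

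The proof given here needs none of the four stages. It asks how much a bounded Lipschitz function of the mass of a bin changes when one point is inserted into the bin. For a typical point the change is small on average, by a union bound. For any other point it is bounded, because the function is. One chain of three lines therefore handles all points together, and the source is never modified.

The ingredients are classical. Inserting a point is the size-bias coupling of Stein's method [12], and the function we use is Huber's clipped linear function [13]. Conditioning on one point and averaging over the others is also how stochastic decoders are analyzed in [2], [14]. Our contribution is to combine these into a direct bound on total variation, which we have not seen done for random binning.

Section II fixes the notation. Section III proves the OSRB theorem and states its S-W companion, whose proof is in Appendix A. Section IV evaluates the bound for two kinds of sources.

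## II. Definitions

**Definition 1.** For a pmf $p$, put $h_p(x):=-\log p(x)$ and $h_p(x|y):=-\log p(x|y)$. Logarithms are to base 2, and these quantities are $+\infty$ at points of zero probability.

**Definition 2.** The total variation distance is normalized as in [2], that is, $\|p-q\|_1:=\frac12\sum_x|p(x)-q(x)|$.

**Notation:** All alphabets are finite and $p^U$ is the uniform pmf. The sources are indexed by a finite nonempty set $\mathcal V$. For $\mathcal S\subseteq\mathcal V$ we write $x_{\mathcal S}=(x_v:v\in\mathcal S)$ and $\mathsf M_{\mathcal S}=\prod_{v\in\mathcal S}\mathsf M_v$, and we drop the subscript when $\mathcal S=\mathcal V$. Marginals of $p(x,z)$ are written $p(x_{\mathcal S},z)$. For a set $A$ of tuples, $p(A,z):=\sum_{x\in A}p(x,z)$. The symbol $\mathbb E$ averages over the binning, and $\mathbb E_p$ averages over $(X,Z)\sim p$.

## III. One-shot Output Statistics of Random Binning

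Consider sources $X=(X_v:v\in\mathcal V)$ and side information $Z$ with joint pmf $p$. Every symbol $x_v\in\mathcal X_v$ receives a uniform label $\mathcal B_v(x_v)\in[1:\mathsf M_v]$, and all labels are mutually independent. Write $\mathcal B(x)=(\mathcal B_v(x_v):v\in\mathcal V)$. The bin indices and $Z$ then have the random pmf
$$P(b,z)=\sum_x p(x,z)\,\mathbf 1\{\mathcal B(x)=b\}.$$

**Theorem 1.** *Let $t_Z$ be any pmf, let $\gamma>0$, and put*
$$\mathcal G_\gamma:=\big\{(x,z):\ \mathsf M_{\mathcal S}\,p(x_{\mathcal S},z)<2^{-\gamma}t(z)\ \text{ for all }\emptyset\ne\mathcal S\subseteq\mathcal V\big\}.$$
*Then*
$$\mathbb E\big\|P(b,z)-p^U(b)p(z)\big\|_1\le p(\mathcal G_\gamma^c)+\frac12\sqrt{(2^{|\mathcal V|}-1)2^{-\gamma}}.\tag{1}$$
*More generally, for every $\delta>0$,*
$$\mathbb E\big\|P(b,z)-p^U(b)p(z)\big\|_1\le\mathbb E_p\min\Big\{1,\frac{\Lambda(X,Z)}{4\delta}\Big\}+\frac\delta4,\tag{2}$$
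*where $\Lambda(x,z):=\sum_{\mathcal S\neq\emptyset}\mathsf M_{\mathcal S}\,p(x_{\mathcal S},z)/t(z)$, with $\Lambda(x,z):=\infty$ if $t(z)=0$.*

**Remark 1.** On the support of $p$, the condition defining $\mathcal G_\gamma$ reads
$$h_p(x_{\mathcal S},z)-h_t(z)-\sum_{v\in\mathcal S}\log\mathsf M_v>\gamma,$$
so $\mathcal G_\gamma$ is the set $\mathcal S_\gamma(p\|t)$ of [2]. The last term of (1) is less than $2^{\frac{|\mathcal V|-\gamma}{2}-1}$. Thus (1) contains [2, Theorem 1]. Its constant is the one obtained in [3] for $t_Z=p_Z$.

**Remark 2.** The proof uses the mutual independence of the labels, which is the hypothesis of [2]. The second moment proofs also cover pairwise independent labels, and we make no such claim for this one.

*Proof.*

*Step 1: Inserting a point into a bin.* Let $C_v:=\mathcal B_v^{-1}(1)$, and define
$$C:=\prod_{v\in\mathcal V}C_v,\qquad C^x:=\prod_{v\in\mathcal V}\big(C_v\cup\{x_v\}\big).$$
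The event $\{x\in C\}$ fixes the labels of the symbols $x_v$ and involves no other label. Hence
$$\Pr[x\in C]=1/\mathsf M,\quad\text{and given }x\in C,\text{ the set }C\text{ is distributed as }C^x.\tag{3}$$
Multiplying out the product gives
$$C^x=\bigcup_{\mathcal S\subseteq\mathcal V}\Big(\{x_{\mathcal S}\}\times\prod_{v\notin\mathcal S}C_v\Big).\tag{4}$$
The set indexed by $\emptyset$ is $C$. Under $p(\cdot,z)$, the set indexed by $\mathcal S$ has expected mass $p(x_{\mathcal S},z)/\mathsf M_{\mathcal S^c}$. The union bound therefore yields
$$\mathsf M\,\mathbb E\big[p(C^x,z)-p(C,z)\big]\le\sum_{\mathcal S\ne\emptyset}\mathsf M_{\mathcal S}\,p(x_{\mathcal S},z).\tag{5}$$

*Step 2: Measuring the effect of the insertion.* Put
$$D_z:=\mathsf M\,p(C,z)-p(z)=\sum_xp(x,z)\big(\mathsf M\,\mathbf 1\{x\in C\}-1\big),$$
and let $D_z^x:=\mathsf M\,p(C^x,z)-p(z)\ge D_z$. The $\mathsf M$ bins are identically distributed, so the left side of (2) equals $\frac12\sum_z\mathbb E|D_z|$.

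Fix $z$ and set $w:=2\delta\,t(z)$. Let $\varphi(u)$ be $u/w$ clipped to $[-1,1]$, or the sign of $u$ if $w=0$. Then
$$\mathbb E|D_z|-\frac w4\ \le\ \mathbb E\big[D_z\,\varphi(D_z)\big]\tag{6}$$
$$=\ \sum_xp(x,z)\,\mathbb E\big[\varphi(D_z^x)-\varphi(D_z)\big]\tag{7}$$
$$\le\ \sum_xp(x,z)\min\Big\{2,\frac{\Lambda(x,z)}{2\delta}\Big\},\tag{8}$$
where

- (6) holds because $|u|-u\varphi(u)$ is zero for $|u|\ge w$ and equals $|u|(1-|u|/w)\le w/4$ otherwise;
- (7) follows by expanding the factor $D_z$ as a sum over $x$ and using (3);
- (8) holds because the difference in (7) is at most $2$, and for $w>0$ it is also at most $(D_z^x-D_z)/w$, whose mean is at most $\Lambda(x,z)/(2\delta)$ by (5).

Summing over $z$ and dividing by two gives (2), since $\sum_zt(z)=1$.

Now take $\delta^2=(2^{|\mathcal V|}-1)2^{-\gamma}$. On $\mathcal G_\gamma$ we have $\Lambda\le\delta^2$, so the minimum in (2) is at most $\delta/4$ there. Elsewhere it is at most $1$. The right side of (2) is thus at most $p(\mathcal G_\gamma^c)+\delta/2$, which is (1). ∎

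*One-shot S-W coding:* The decomposition (4) also controls decoding. Let $t_{XZ}$ now be any joint pmf. On input $(b,z)$, the mismatched stochastic likelihood decoder of [2] draws $\hat x$ from the bin $\mathcal B^{-1}(b)$ with probability proportional to $t(\hat x,z)$. Its output is arbitrary if that bin has zero mass.

**Theorem 2.** *For this decoder,*
$$\mathbb E\Pr[\hat X=X]\ge\mathbb E_p\,\frac1{1+\sum_{\mathcal S\ne\emptyset}\mathsf M_{\mathcal S}^{-1}2^{h_t(X_{\mathcal S}|X_{\mathcal S^c},Z)}}.\tag{9}$$
*Consequently, for every $\gamma>0$,*
$$\mathbb E\Pr[\hat X\ne X]\le p(\mathcal H_\gamma^c)+(2^{|\mathcal V|}-1)2^{-\gamma},\tag{10}$$
*where*
$$\mathcal H_\gamma:=\big\{(x,z):\ \log\mathsf M_{\mathcal S}-h_t(x_{\mathcal S}|x_{\mathcal S^c},z)>\gamma\ \text{ for all }\emptyset\ne\mathcal S\subseteq\mathcal V\big\}.$$

**Remark 3.** This is [2, Theorem 2] in the form established by its proof. The printed statement has $h_t(x_{\mathcal S}|z)$ in the definition of the set. The two forms agree for one source. Appendix B shows that the conditioning on $x_{\mathcal S^c}$ is needed in general.

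*Proof.* The argument is given in Appendix A. ∎

## IV. Applications of the one-shot bound

Theorems 1 and 2 are the binning results on which [2] bases its point-to-point, broadcast and wiretap codes. We do not repeat those constructions. Instead we show how two standard estimates can be read off from (2) without choosing a typical set.

### A. Sources of a fixed type

Let $Z$ be constant, and let $X^n$ be uniform on the class $\mathcal T_\Phi$ of a joint $n$-type $\Phi$ on $\mathcal X=\prod_v\mathcal X_v$. By permutation invariance, $X_{\mathcal S}^n$ is uniform on the class $\mathcal T_{\Phi_{\mathcal S}}$ of the marginal type. Hence $\Lambda$ is constant on $\mathcal T_\Phi$, and (2) with $\delta=\sqrt\Lambda$ gives
$$\mathbb E\|P(b)-p^U(b)\|_1\le\frac12\Big(\sum_{\mathcal S\ne\emptyset}\frac{\mathsf M_{\mathcal S}}{|\mathcal T_{\Phi_{\mathcal S}}|}\Big)^{1/2}.$$
Recall that $|\mathcal T_{\Phi_{\mathcal S}}|\ge(n+1)^{-|\mathcal X|}2^{nH_\Phi(X_{\mathcal S})}$. The distance is therefore $O(1/\sqrt n)$ whenever
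$$\log\mathsf M_{\mathcal S}\le nH_\Phi(X_{\mathcal S})-(|\mathcal X|+1)\log(n+1)\quad\text{for all }\mathcal S\ne\emptyset.$$
This is the estimate used in [2] to pass from a source code to a channel code.

### B. Memoryless sources

Take $n$ i.i.d. copies of $(X,Z)$, let $\mathsf M_v\le2^{nR_v}$, and let $t$ be the pmf of $Z^n$. Fix $s\in(0,1]$. In (2), use $\min\{1,a\}\le a^s$ and choose $4\delta=(\mathbb E_p\Lambda^s)^{1/(1+s)}$. The right side is then at most $\frac{17}{16}(\mathbb E_p\Lambda^s)^{1/(1+s)}$. Since $a\mapsto a^s$ is subadditive,
$$\mathbb E\|P(b,z^n)-p^U(b)p(z^n)\|_1\le\frac{17}{16}\Big(\sum_{\mathcal S\ne\emptyset}2^{-ns\left(H_{1+s}(X_{\mathcal S}|Z)-\sum_{v\in\mathcal S}R_v\right)}\Big)^{\frac1{1+s}},$$
where $H_{1+s}(X_{\mathcal S}|Z):=-\frac1s\log\mathbb E_p\big[p(X_{\mathcal S}|Z)^s\big]$.

As $s\to0$, this quantity tends to $H(X_{\mathcal S}|Z)$. The distance thus decays exponentially if $\sum_{v\in\mathcal S}R_v<H(X_{\mathcal S}|Z)$ for all $\mathcal S\ne\emptyset$. This recovers the asymptotic OSRB theorem [1, Theorem 1] for finite alphabets. Exponents of this form are known; see [15] for one source and [9] for several.

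## Appendix A: Proof of Theorem 2

The use of Jensen's inequality below is taken from [2]. Only the counting is replaced, by (4).

Fix $(x,z)$ with $t(x,z)>0$, since the other pairs contribute zero to the right side of (9). By (3) and the symmetry of the labels, the bin containing $x$ is distributed as $C^x$. The probability of decoding $x$ correctly, averaged over the binning, is therefore
$$\mathbb E\,\frac{t(x,z)}{t(C^x,z)}\ \ge\ \frac{t(x,z)}{\mathbb E\,t(C^x,z)}\ \ge\ \frac{t(x,z)}{\sum_{\mathcal S\subseteq\mathcal V}\mathsf M_{\mathcal S}^{-1}\,t(x_{\mathcal S^c},z)}\ =\ \frac1{1+a(x,z)},$$
where $a(x,z):=\sum_{\mathcal S\ne\emptyset}\mathsf M_{\mathcal S}^{-1}2^{h_t(x_{\mathcal S}|x_{\mathcal S^c},z)}$. The first inequality is Jensen's. The second is the union bound on (4), with $\mathcal S$ and $\mathcal S^c$ exchanged. Averaging over $p$ proves (9).

Finally, $1-\frac1{1+a}\le\min\{1,a\}$, and $a\le(2^{|\mathcal V|}-1)2^{-\gamma}$ on $\mathcal H_\gamma$. This proves (10). ∎

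## Appendix B: The example for Remark 3

Let $Z$ be constant, $\mathcal X_1=[1:N]$ with $N\ge16$, and $\mathcal X_2=\{1,2\}$. Let $p$ be the point mass at $x=(1,1)$. Put $t(1,2)=\frac12$ and $t(i,1)=\frac1{2N}$ for all $i$. Choose $\mathsf M_1=16$, $\mathsf M_2=N$ and $\gamma=2$.

Then $\mathsf M_{\mathcal S}\,t(x_{\mathcal S})\ge8>2^\gamma$ for all three nonempty sets $\mathcal S$. Without the conditioning on $x_{\mathcal S^c}$, (10) would bound the error probability by $3/4$.

However, the bin of $x$ contains $K$ other points $(i,1)$, where $K$ is binomial with parameters $N-1$ and $1/16$. Each has the same $t$-mass as $x$. The probability of correct decoding is thus at most $\mathbb E\frac1{1+K}$, which tends to zero as $N\to\infty$.
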